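\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}

\title{Graph-to-local limit for discrete transport distances on sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large-scale behaviour of dynamical optimal transport on arbitrary finite weighted graphs. The discrete transport distance agrees, up to an explicit error, with the $2$-Wasserstein distance of a static metric on the vertices. Consequently, every Gromov--Hausdorff limit with vanishing mesh size is a Wasserstein space over a geodesic space. We apply this to the largest component of a random geometric graph, where convergence was known for mean degrees growing faster than the logarithm of the number of points. We prove convergence for every fixed supercritical mean degree, and give a necessary and sufficient condition when the mean degree diverges at any rate.
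\end{abstract}

\keywords{optimal transport on graphs, Gromov--Hausdorff convergence, random geometric graph, percolation, local limit}
\subjclass[2020]{49Q22, 60K35, 05C80, 35B27}

\maketitle
\tableofcontents

\section{Introduction}

This manuscript concerns the geometry that a fine graph induces on the probability measures over its vertices. Reversible Markov chains are gradient flows of the entropy for a transport distance $\cW$, found independently in \cite{CHLZ,Maas,Mielke}. The same distance underlies a notion of discrete Ricci curvature \cite{EM} and many evolution equations on data sets. It is therefore a basic question whether $\cW$ has a continuum limit, and what that limit is.

The distance is built from a continuity equation, a mobility, and an action. Masses $m_t$ on the vertices are moved by a nonnegative flux $j_t$ on the oriented edges, and each edge $e$ has a mobility $\theta_e(m)$ depending on the masses at its two ends. One minimises the time integral of $\cA(m_t,j_t)$, where
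\begin{equation}\label{eq:CE}
\partial_tm_t+\dv j_t=0,\qquad \cA(m,j)=\sum_e\frac{j_e^2}{\theta_e(m)}.
\end{equation}
Passing to the limit is delicate because mass can oscillate on the scale of the graph and gather where transport is cheap. Limits have been identified for lattices, for isotropic meshes, and for periodic or stationary graphs of uniformly bounded geometry. For $n$ random points, joined when they are close, Garc\'ia Trillos \cite{GT} obtained the Wasserstein space in a regime where the mean degree is much larger than $\log n$. This leaves two problems. Which spaces can appear as limits of general graphs? And is there a limit for sparse random graphs, which have holes, dead ends, and crowded spots of unbounded size?

We answer both. Heuristically, consider a stationary unit flow $j$ from $x$ to $y$, supported by a mass distribution $m$ of arbitrary total mass $|m|$. A parcel carried by the flow arrives after time $|m|$, and its mean squared speed is $\cA(m,j)/|m|$. This suggests the distance
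\begin{equation}\label{eq:primal}
D(x,y)=\min\big\{\sqrt{|m|\,\cA(m,j)}:\ \dv j=\delta_x-\delta_y\big\}.
\end{equation}
Let $W_D$ be the $2$-Wasserstein distance associated with $D$. We prove that on every connected graph with $N$ vertices
\begin{equation}\label{eq:intro}
W_D-6\sqrt{R\eps(1+\log N)}\ \le\ \cW\ \le\ W_D+17\sqrt{R\eps},
\end{equation}
where $R$ is the diameter and $\eps$ is the length of the longest edge, both measured with $D$. One may also replace $N$ by a covering number. The limit of $\cW$ is thus decided by a metric on the vertices. On a random graph this metric can be studied like a first passage time.

The main idea is adapted from Esposito, Heinze, and Schlichting \cite{EHS}. To obtain the local limit of an interaction equation on graphs, they spread the flux of each edge along the Euclidean segment joining its ends. These \emph{needles} turn the continuity equation on the graph into a local one. We have no ambient space, so we lay the needles along the real line, using the potential dual to \eqref{eq:primal} as coordinate. We then run the reconstruction backwards: a wave travels along the needles at unit speed, and we collect its mass at the vertices. This gives an exact solution of \eqref{eq:CE}, and the optimality conditions for \eqref{eq:primal} show that it has the right cost. As in \cite{EHS}, the opposite bound comes from testing the flux with potentials. We obtain these from the Hopf--Lax formula by softening all maxima and minima.

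We do not treat the critical mean degree, we do not compute the constant appearing at bounded degree, and we do not claim that the errors in \eqref{eq:intro} are optimal.

\subsection{Relation to the literature}

Gigli and Maas \cite{GM} proved Gromov--Hausdorff convergence for the discrete torus. For finite volume meshes, Gladbach, Kopfer, and Maas \cite{GKM} showed that convergence to the Euclidean Wasserstein distance is governed by an isotropy condition. Periodic graphs are homogenised in \cite{GKMP1,GKMP2}. The optimisation over the mass in \eqref{eq:primal} already occurs in the cell problems of those works. Stationary random graphs are treated in \cite{GK}, and static flow problems on them in \cite{GMP}, under uniform geometric bounds that percolation clusters violate. Graphs with a continuum of vertices are studied in \cite{SW}.

The closest result on point clouds is \cite{GT}. It requires the connection radius to dominate the $\infty$-transport distance between the sample and Lebesgue measure. For a random sample this forces the mean degree to be much larger than $\log n$. To our knowledge, no limit was known at or below the connectivity threshold.

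For the arithmetic mean, $D$ is Davies' intrinsic metric \cite{Davies}, which enters discrete transport inequalities in \cite{FS}. Earlier comparisons on general graphs place $\cW$ between a $1$-Wasserstein and a $2$-Wasserstein distance \cite{EM,EF}. They do not identify a limit. A continuum counterpart of \eqref{eq:intro} is the comparison of dynamic and static distances for strongly local Dirichlet forms, see \cite{AES}. Lemma~\ref{lem:flow} is a discrete version of the mass optimisation problem in \cite{BB}. Hamilton--Jacobi duality on graphs is developed in \cite{EMW,GLM}, and approximating a maximum by a logarithm of a sum of exponentials is a standard device.

\subsection{Structure of the manuscript}
Section~\ref{sec:prelim} fixes the setting and states the results. Section~\ref{sec:link} compares $\cW$ with $W_D$ and characterises the limits. Section~\ref{sec:random} deals with random geometric graphs. The appendix contains the estimates on the infinite percolation cluster.

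\subsection{Notation}
\begin{itemize}
\item $\cP(X)$ is the set of probability measures on $X$, and $|m|=\sum_zm(z)$.
\item An oriented edge is written $e=(e^-,e^+)$, and $\nabla_e\varphi=\varphi(e^+)-\varphi(e^-)$.
\item $\dv j(z)=\sum_{e^-=z}j_e-\sum_{e^+=z}j_e$, so that $\sum_z\varphi\,\dv j=-\sum_ej_e\nabla_e\varphi$.
\item $a_+=\max\{a,0\}$. We set $0/0=0$ and $a/0=\infty$ for $a>0$.
\item $\T^d=\R^d/\Z^d$, and $|x-y|$ also denotes the distance on a flat torus.
\item $W_2$ is the $2$-Wasserstein distance over a given metric space.
\end{itemize}

\section{Preliminaries on graphs, transport distances, and main results}\label{sec:prelim}

\subsection{Graph}
A \emph{network} consists of a finite set $X$ with at least two elements, a set $E$ of oriented edges without loops, and mobilities $\theta_e:[0,\infty)^2\to[0,\infty)$. We assume that $E$ is closed under reversal, that the graph is connected, and that for all $e\in E$
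\begin{align}
&\theta_e\text{ is continuous, concave, and positively $1$-homogeneous};\tag{$\theta_1$}\label{t1}\\
&\theta_e(1,1)>0.\tag{$\theta_2$}\label{t2}
\end{align}
The network is \emph{symmetric} if $\theta_{(x,y)}(a,b)=\theta_{(y,x)}(b,a)$. For $m:X\to[0,\infty)$ we write $\theta_e(m)=\theta_e(m(e^-),m(e^+))$. By \eqref{t1}, each $\theta_e$ is superadditive and nondecreasing. In particular,
\begin{equation}\label{eq:weight}
\theta_e(\omega m)\ge\min\{\omega(e^-),\omega(e^+)\}\,\theta_e(m)\qquad\text{for all }\omega:X\to[0,\infty).
\end{equation}

\subsection{Examples}\label{sec:examples}
A \emph{mean} is a symmetric function $\theta$ satisfying \eqref{t1} and $\theta(1,1)=1$. Every mean obeys $\min\{a,b\}\le\theta(a,b)\le(a+b)/2$. The main example is the logarithmic mean $(a-b)/(\log a-\log b)$.

An irreducible Markov chain with rates $q(x,y)$ and reversible measure $\pi$ defines the symmetric network
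\[
\theta_{(x,y)}(a,b)=\pi(x)q(x,y)\,\theta\big(a/\pi(x),b/\pi(y)\big).
\]
Definition~\ref{def:W} then gives the distance of \cite{CHLZ,Maas,Mielke}. The non-symmetric choice $\theta_{(x,y)}(a,b)=q(x,y)a$ gives the upwind quasi-metric of \cite{EPSS} on a finite graph.

For the \emph{random geometric graph}, let $d\ge2$. Take a Poisson process of intensity $n$ on $\T^d$, and join points at distance at most $r_n$. Let $X_n$ be the largest component. Given a mean $\theta$, put
\begin{equation}\label{eq:rgg}
\lambda_n=nr_n^d,\qquad\sigma_d=\frac12\int_{|\xi|\le1}\xi_1^2\dd\xi,\qquad\theta_e=\frac{\theta}{\sigma_d\lambda_nr_n^2}.
\end{equation}
The mean degree is proportional to $\lambda_n$, and the rates are chosen so that the graph Laplacian formally converges to $\Delta$. We denote by $\lambda_c$ the critical intensity for percolation in $\R^d$ with connection radius $1$.

\subsection{The dynamic distance}
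\begin{definition}\label{def:W}
For $\mu,\nu\in\cP(X)$ let
\[
\cW(\mu,\nu)^2=\inf\int_0^1\cA(m_t,j_t)\dd t.
\]
The infimum runs over absolutely continuous curves $m_t\in\cP(X)$ from $\mu$ to $\nu$ and measurable $j_t:E\to[0,\infty)$ solving \eqref{eq:CE}.
\end{definition}

Since $\cA$ is jointly convex, so is $\cW^2$. By reparametrisation, $\cW(\mu,\nu)$ is also the infimum of the lengths $\int\sqrt{\cA(m_t,j_t)}\dd t$ of solutions joining $\mu$ to $\nu$, on any time interval. Unbounded intervals are allowed, because $|\partial_tm_t|\le C\sqrt{\cA(m_t,j_t)}$.

\subsection{The static metric}
We define $D$ by duality. Formula \eqref{eq:primal} will follow from Lemma~\ref{lem:flow}.

\begin{definition}
For $m:X\to[0,\infty)$ and $\varphi:X\to\R$ set
\[
\cH(m,\varphi)=\sum_{e\in E}\theta_e(m)(\nabla_e\varphi)_+^2,\qquad
\cS=\{\varphi:\ \cH(m,\varphi)\le|m|\text{ for all }m\ge0\}.
\]
The static metric, the mesh size, and the diameter are
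\[
D(x,y)=\max_{\varphi\in\cS}\big(\varphi(y)-\varphi(x)\big),\qquad\eps=\max_{e\in E}D(e^-,e^+),\qquad R=\max_{x,y}D(x,y).
\]
For $\delta\ge0$, let $N_\delta$ be the least cardinality of a set $Y\subset X$ admitting a map $T:X\to Y$ with $D(x,Tx)\le\delta$ and $D(Tx,x)\le\delta$ for all $x$. Finally, $W_D(\mu,\nu)^2$ is the minimum of $\sum D(x,y)^2\gamma(x,y)$ over couplings $\gamma$ of $\mu$ and $\nu$.
\end{definition}

Testing with $m=\delta_{e^-}+\delta_{e^+}$ gives
\begin{equation}\label{eq:edge}
D(e^-,e^+)\le\sqrt{2/\theta_e(1,1)}.
\end{equation}
Thus $\cS$ is compact modulo constants, and the maximum is attained. The function $D$ is positive off the diagonal and satisfies the triangle inequality. It is symmetric if the network is. Every $\varphi\in\cS$ has $|\nabla_e\varphi|\le\eps$. Moreover,
\begin{equation}\label{eq:CS}
\sum_ej_e\nabla_e\varphi\le\sqrt{\cA(m,j)\,\cH(m,\varphi)},
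\end{equation}
and integrating this along a curve shows that
\begin{equation}\label{eq:dirac}
D(x,y)\le\cW(\delta_x,\delta_y).
\end{equation}

\subsection{Main results}
The first result holds for all networks, symmetric or not.

\begin{theorem}[Comparison]\label{thm:main}
For every network, every $\delta\ge0$, and all $\mu,\nu\in\cP(X)$,
\[
-6\sqrt{R\eps(1+\log N_\delta)}-4\sqrt{R\delta}\ \le\ \cW(\mu,\nu)-W_D(\mu,\nu)\ \le\ 17\sqrt{R\eps}.
\]
\end{theorem}

It identifies all limits with vanishing mesh size. Convergence of metric spaces is always meant in the Gromov--Hausdorff sense.

\begin{theorem}[Graph-to-local limit]\label{thm:GH}
Consider symmetric networks $X_n$ with mesh sizes $\eps_n\to0$.
\begin{enumerate}
\item[(i)] If $(X_n,D_n)$ converges to a compact metric space $Z$, then $Z$ is geodesic and $(\cP(X_n),\cW_n)$ converges to $(\cP(Z),W_2)$.
\item[(ii)] If $(\cP(X_n),\cW_n)$ converges to a compact metric space, then a subsequence of $(X_n,D_n)$ converges. The limit of $(\cP(X_n),\cW_n)$ is therefore the Wasserstein space over a compact geodesic space.
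\end{enumerate}
\end{theorem}

For random geometric graphs we obtain the following.

\begin{theorem}[Random geometric graphs]\label{thm:rgg}
Let $d\ge2$, let $\theta$ be a mean, and let $X_n$ be the network \eqref{eq:rgg}.
\begin{enumerate}
\item[(i)] For each $\lambda\in(\lambda_c,\infty)$ there is a constant $c_\theta(\lambda)\in(0,\infty)$ such that, if $\lambda_n=\lambda$, then
\[
(\cP(X_n),\cW_n)\to(\cP(\T^d),c_\theta(\lambda)W_2)\quad\text{in probability}.
\]
Moreover, $c_\theta(\lambda)\to1$ as $\lambda\to\infty$.
\item[(ii)] Let $r_n\to0$ and $\lambda_n\to\infty$. Then $(\cP(X_n),\cW_n)\to(\cP(\T^d),W_2)$ in probability if and only if
\begin{equation}\label{eq:cond}
\frac{r_n^2\lambda_n}{\theta(\lambda_n,1)}\to0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{eq:cond} is automatic for the arithmetic mean. For the logarithmic mean it is equivalent to $r_n^2\log n\to0$. It never restricts how slowly $\lambda_n$ may diverge. For fixed $\lambda<\lambda_c$ the largest component has $O(\log n)$ vertices with high probability \cite[Chapter 10]{Penrose}, so the spaces shrink to a point by \eqref{eq:edge} and Theorem~\ref{thm:main}.
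\end{remark}

\section{Linking the dynamic and the static structure}\label{sec:link}

\subsection{Stationary flows}
We start from the optimality conditions for $D$. Identity \eqref{eq:split} distributes the cost of each edge between its ends in such a way that every vertex receives exactly its mass.

\begin{lemma}[Optimal flow]\label{lem:flow}
Let $x\ne y$, and let $\varphi\in\cS$ satisfy $\varphi(y)-\varphi(x)=D(x,y)$. There is $m\ge0$ such that the flux $j_e=\theta_e(m)(\nabla_e\varphi)_+$ satisfies
\begin{equation}\label{eq:flow}
\dv j=\delta_x-\delta_y,\qquad\cA(m,j)=\cH(m,\varphi)=|m|=D(x,y).
\end{equation}
Furthermore, there are $a_e\in[0,1]$ such that, for all $z\in X$,
\begin{equation}\label{eq:split}
m(z)=\sum_{e^-=z}a_e\,j_e\nabla_e\varphi+\sum_{e^+=z}(1-a_e)\,j_e\nabla_e\varphi .
\end{equation}
\end{lemma}

\begin{proof}
The function $G(\psi)=\max_{m\in\cP(X)}\cH(m,\psi)$ is convex, $G(0)=0$, and $\cS=\{G\le1\}$. By the Lagrange multiplier rule, $G(\varphi)=1$ and $\delta_y-\delta_x\in\frac t2\partial G(\varphi)$ for some $t>0$. The subdifferential of a maximum is the convex hull of the gradients of the active functions, and the gradient of $\cH(m,\cdot)$ at $\varphi$ is $-2\dv(\theta(m)(\nabla\varphi)_+)$. Hence there are finitely many $m^i\in\cP(X)$ with $\cH(m^i,\varphi)=1$, and $t_i>0$ with $\sum_it_i=t$, such that
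\[
\dv\Big(\sum_it_i\,\theta(m^i)(\nabla\varphi)_+\Big)=\delta_x-\delta_y.
\]
Put $m=\sum_it_im^i$. By \eqref{t1} we have $\theta_e(m)\ge\sum_it_i\theta_e(m^i)$, so $\cH(m,\varphi)\ge t=|m|$. Since $\varphi\in\cS$, equality holds. It must then hold on each edge with $\nabla_e\varphi>0$, and so $\dv j=\delta_x-\delta_y$. Summation by parts gives $D(x,y)=\sum_ej_e\nabla_e\varphi=\cH(m,\varphi)=\cA(m,j)$. This proves \eqref{eq:flow}.

The concave function $m'\mapsto\cH(m',\varphi)-|m'|$ is maximal at $m$. Regard it as a function of the coordinates in the support of $m$, the others being kept at zero. Then $m$ is an interior maximum. By the sum rule, there are supergradients $(\alpha_e,\beta_e)$ of $\theta_e$ in these coordinates such that
\[
\sum_{e^-=z}\alpha_e(\nabla_e\varphi)_+^2+\sum_{e^+=z}\beta_e(\nabla_e\varphi)_+^2=1\qquad\text{whenever }m(z)>0.
\]
Here the components belonging to vertices without mass are set to zero. Monotonicity gives $\alpha_e,\beta_e\ge0$, and homogeneity gives $\alpha_em(e^-)+\beta_em(e^+)=\theta_e(m)$. Set $a_e=\alpha_em(e^-)/\theta_e(m)$. Multiplying the last display by $m(z)$ yields \eqref{eq:split}. If $m(z)=0$, both sides of \eqref{eq:split} vanish.
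\end{proof}

Together, \eqref{eq:CS} and \eqref{eq:flow} prove \eqref{eq:primal}.

\subsection{Reconstruction along needles}

\begin{proposition}[Upper bound]\label{prop:upper}
For all $x,y\in X$ and $w>0$,
\[
\cW(\delta_x,\delta_y)\le e^{3\eps/(2w)}\big(D(x,y)+3w\big).
\]
\end{proposition}

\begin{proof}
Let $x\ne y$ and $\ell=D(x,y)$. Take $\varphi,m,j,a$ from Lemma~\ref{lem:flow}, with $\varphi(x)=0$ and $\varphi(y)=\ell$. Only edges with $j_e>0$ are considered below.

\emph{Step 1: Needles.} The needle of $e$ is the interval $I_e=[\varphi(e^-),\varphi(e^+)]$, of length at most $\eps$. Summing $\dv j=\delta_x-\delta_y$ over $\{\varphi<s\}$, and noting that no flux runs towards smaller values of $\varphi$, we get
\begin{equation}\label{eq:level}
\sum_ej_e\mathbf 1_{I_e}(s)=\mathbf 1_{[0,\ell]}(s)\qquad\text{for a.e. }s\in\R.
\end{equation}
Cut $I_e$ at $s_e=\varphi(e^-)+a_e\nabla_e\varphi$, and assign each piece to the adjacent vertex:
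\[
g_z=\sum_{e^-=z}j_e\mathbf 1_{[\varphi(z),s_e]}+\sum_{e^+=z}j_e\mathbf 1_{[s_e,\varphi(z)]}.
\]
Then $\sum_zg_z=\mathbf 1_{[0,\ell]}$ by \eqref{eq:level}, and $\int g_z=m(z)$ by \eqref{eq:split}.

\emph{Step 2: A travelling wave.} For $t\in\R$ let $\chi_t(s)=\frac1{2w}e^{-|s-t|/w}$, and define
\[
m_t(z)=\int_\R\chi_tg_z\dd s+\delta_x(z)\int_{-\infty}^0\chi_t\dd s+\delta_y(z)\int_\ell^\infty\chi_t\dd s,
\qquad j_{t,e}=j_e\,\chi_t(s_e).
\]
The $m_t$ are probability measures. They tend to $\delta_x$ as $t\to-\infty$ and to $\delta_y$ as $t\to\infty$. From $\partial_t\chi_t=-\partial_s\chi_t$ we find
\[
\partial_tm_t(z)=-\dv j_t(z)+\chi_t(\varphi(z))\dv j(z)-\delta_x(z)\chi_t(0)+\delta_y(z)\chi_t(\ell).
\]
The last three terms cancel, so $(m_t,j_t)$ solves \eqref{eq:CE}.

\emph{Step 3: Its length.} If $z$ is an end of $e$, the support of $g_z$ lies within $2\eps$ of $s_e$. Hence $m_t(z)\ge e^{-2\eps/w}\chi_t(s_e)m(z)$, and so
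\[
\theta_e(m_t)\ge e^{-2\eps/w}\chi_t(s_e)\theta_e(m).
\]
Using $j_e=\theta_e(m)\nabla_e\varphi$ and \eqref{eq:level}, we obtain
\[
\cA(m_t,j_t)\le e^{2\eps/w}\sum_ej_e|I_e|\,\chi_t(s_e)\le e^{3\eps/w}\int_0^\ell\chi_t\dd s.
\]
The last integral is at most $1$. If $t$ has distance $\rho>0$ from $[0,\ell]$, it is at most $\frac12e^{-\rho/w}$. The length of the curve is therefore at most $e^{3\eps/(2w)}(\ell+2\sqrt2\,w)$.
\end{proof}

\subsection{Lower bound by duality}
The set $\cS$ need not be closed under maxima and minima. The next lemma provides a substitute.

\begin{lemma}[Soft maxima and minima]\label{lem:soft}
Let $u_1,\dots,u_N:X\to\R$ satisfy $|\nabla_eu_k|\le b$ for all $e$ and $k$. For $\tau>0$ and a fixed choice of sign, set
\[
u=\pm\tau\log\sum_ke^{\pm u_k/\tau},\qquad\omega_k=e^{\pm(u_k-u)/\tau}.
\]
Then $|\nabla_eu|\le b$, and for all $m\ge0$
\[
\cH(m,u)\le e^{2b/\tau}\sum_k\cH(\omega_km,u_k).
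\]
\end{lemma}

\begin{proof}
The weights $\omega_k$ sum to one, and they are the partial derivatives of $u$ with respect to $u_k$. This gives $|\nabla_eu|\le b$. It follows that $\omega_k$ changes by a factor of at most $e^{2b/\tau}$ across an edge.

As a function of $(u_k)_k$, $u$ is convex for the upper sign and concave for the lower sign. Thus $\nabla_eu\le\sum_k\omega_k(e^\pm)\nabla_eu_k$. By Jensen's inequality,
\[
(\nabla_eu)_+^2\le e^{2b/\tau}\sum_k\min\{\omega_k(e^-),\omega_k(e^+)\}(\nabla_eu_k)_+^2.
\]
Multiply by $\theta_e(m)$, apply \eqref{eq:weight}, and sum over $e$.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
Let $Y$ and $T$ be as in the definition of $N_\delta$. For all $\tau>0$ and $\mu,\nu\in\cP(X)$,
\[
W_D(T_\#\mu,T_\#\nu)^2\le e^{4R\eps/\tau}\,\cW(\mu,\nu)^2+4\tau\log N_\delta+4R\delta.
\]
\end{proposition}

\begin{proof}
By Kantorovich duality there is $f:Y\to\R$ such that
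\[
\tfrac12W_D(T_\#\mu,T_\#\nu)^2=\sum_x\tilde f(Tx)\nu(x)-\sum_xf(Tx)\mu(x),
\]
where $\tilde f(z)=\min_{y\in Y}\big(f(y)+\frac12D(y,z)^2\big)$. For $y,z\in Y$ choose $\varphi_{yz}\in\cS$ with $\varphi_{yz}(y)=0$ and $\varphi_{yz}(z)=D(y,z)$. Define functions of $(t,x)\in[0,1]\times X$ by
\begin{gather*}
\psi_{yz}=D(y,z)\varphi_{yz}-\tfrac t2D(y,z)^2,\\
v_y=\tau\log\sum_{z\in Y}e^{\psi_{yz}/\tau},\qquad u=-\tau\log\sum_{y\in Y}e^{-(f(y)+v_y)/\tau}.
\end{gather*}
We have $|\nabla_e\psi_{yz}|\le R\eps$ and $\cH(m,\psi_{yz})\le-2\sum_xm\,\partial_t\psi_{yz}$ for all $m\ge0$. The time derivative of a soft maximum or minimum is the average of the time derivatives with the weights $\omega_k$. Two applications of Lemma~\ref{lem:soft} therefore give
\[
\cH(m,u)\le-2\Lambda\sum_xm\,\partial_tu,\qquad\Lambda=e^{4R\eps/\tau}.
\]
Along a solution of \eqref{eq:CE}, by \eqref{eq:CS} and Young's inequality,
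\[
\frac{\mathrm d}{\mathrm dt}\sum_xu\,m_t\le\sum_xm_t\,\partial_tu+\frac{\cH(m_t,u)}{2\Lambda}+\frac\Lambda2\cA(m_t,j_t)\le\frac\Lambda2\cA(m_t,j_t).
\]
Consequently,
\begin{equation}\label{eq:HJ}
\sum_xu(1,x)\nu(x)-\sum_xu(0,x)\mu(x)\le\frac\Lambda2\cW(\mu,\nu)^2.
\end{equation}

It remains to estimate $u$ at the two ends. For $y=Tx$ we have $\psi_{yz}(0,x)\le R\delta$ for all $z$. Hence
\[
u(0,x)\le f(Tx)+R\delta+\tau\log N_\delta.
\]
For $z=Tx$ and any $y$ we have $\varphi_{yz}(x)\ge D(y,z)-\delta$, so $v_y(1,x)\ge\frac12D(y,Tx)^2-R\delta$. Hence
\[
u(1,x)\ge\tilde f(Tx)-R\delta-\tau\log N_\delta.
\]
Inserting both bounds in \eqref{eq:HJ} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w=\sqrt{R\eps}\ge\eps$ in Proposition~\ref{prop:upper}. Since $e^{3s/2}\le1+\frac72s$ on $[0,1]$, we get $\cW(\delta_x,\delta_y)\le D(x,y)+17\sqrt{R\eps}$. By convexity,
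\[
\cW(\mu,\nu)^2\le\sum_{x,y}\gamma(x,y)\cW(\delta_x,\delta_y)^2
\]
for each coupling $\gamma$. Minkowski's inequality gives the upper bound.

For the lower bound we may assume $\delta\le R$. Write $\cW=\cW(\mu,\nu)$ and $k=1+\log N_\delta$, and choose $\tau=4R\eps+\cW\sqrt{R\eps/k}$. Then $e^{4R\eps/\tau}\le1+7R\eps/\tau$, and Proposition~\ref{prop:lower} gives
\begin{align*}
W_D(T_\#\mu,T_\#\nu)^2&\le\cW^2+11\,\cW\sqrt{R\eps k}+16R\eps k+4R\delta\\
&\le\big(\cW+6\sqrt{R\eps k}+2\sqrt{R\delta}\big)^2.
\end{align*}
Finally, $W_D(\mu,\nu)\le W_D(T_\#\mu,T_\#\nu)+2\delta$ and $\delta\le\sqrt{R\delta}$.
\end{proof}

\subsection{Gromov--Hausdorff limits}

\begin{proof}[Proof of Theorem~\ref{thm:GH}]
(i) The diameters $R_n$ are bounded, and so are the covering numbers for each fixed $\delta>0$. Letting $n\to\infty$ and then $\delta\to0$ in Theorem~\ref{thm:main} shows that $\sup|\cW_n-W_{D_n}|\to0$. Convergence of compact metric spaces implies convergence of their Wasserstein spaces \cite[Theorem 28.6]{Villani}. Hence $(\cP(X_n),\cW_n)\to(\cP(Z),W_2)$.

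Each $\cW_n$ is a length metric, so the compact limit $\cP(Z)$ has midpoints. Let $\mu$ be a midpoint of $\delta_a$ and $\delta_b$. Then
\[
\int\big(d_Z(a,z)^2+d_Z(z,b)^2\big)\dd\mu(z)=\tfrac12d_Z(a,b)^2.
\]
The integrand is always at least $\frac12d_Z(a,b)^2$, with equality only at midpoints of $a$ and $b$. Thus $Z$ has midpoints and is geodesic.

(ii) The spaces $(\cP(X_n),\cW_n)$ have bounded diameters and, for each radius, eventually bounded covering numbers. By \eqref{eq:dirac} the same holds for $(X_n,D_n)$. Gromov's compactness theorem provides a convergent subsequence, and (i) applies to it.
\end{proof}

\section{Graph-to-local limit for random geometric graphs}\label{sec:random}

We rescale the torus to have side $L=1/r_n$. The intensity becomes $\lambda=\lambda_n$, the connection radius becomes $1$, and
\begin{equation}\label{eq:Hrgg}
\cH(m,\varphi)=\frac1{\sigma_d\lambda}\sum_{\{x,y\}:\,x\sim y}\theta(m(x),m(y))\,(\varphi(y)-\varphi(x))^2.
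\end{equation}
The static metric is now $D=LD_n$, and \eqref{eq:edge} reads $D(x,y)\le\sqrt{2\sigma_d\lambda}$ for $x\sim y$. An estimate with error $o(L)$ means that, for each $\eta>0$, it holds with error $\eta L$ with probability tending to one.

Our goal is to prove that $X_n$ is $o(L)$-dense in the torus and that
\begin{equation}\label{eq:goal}
\max_{x,y\in X_n}\big|D(x,y)-c|x-y|\big|=o(L),
\end{equation}
with $c=c_\theta(\lambda)$ or $c=1$. This implies $\eps_n\to0$ and $(X_n,D_n)\to(\T^d,c|\cdot|)$ in probability. Theorem~\ref{thm:GH}(i), applied along almost surely convergent subsequences, then gives the convergence of $\cW_n$.

Fix $0<h\le1/(4\sqrt d)$, and divide the torus into congruent cubic \emph{cells} $Q$ with side in $[h/2,h]$. Points in touching cells are adjacent. In Sections~\ref{sec:41} and~\ref{sec:42}, $C$ depends only on $d$, while $C_h$ may also depend on $h$.

\subsection{Lower bound for the static metric}\label{sec:41}
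Crowded regions act as shortcuts. We use potentials that are constant there.

\begin{lemma}\label{lem:rgglower}
There is $p_0=p_0(d,h)>0$ with the following property. Let $L\to\infty$ and $M\ge1$, and call a cell crowded if it contains more than $M\lambda|Q|$ points. If each cell is crowded with probability at most $p_0$, then
\[
D(x,y)\ge(1-Ch)M^{-1/2}|x-y|-o(L)\qquad\text{for all }x,y\in X_n.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Shortcuts are rare.} Put $\rho=3+1/h$ and $a=2\rho/h$, so that $a>d$. For distinct cells with centres $c_1,\dots,c_k$ write $\ell=\sum_i|c_{i+1}-c_i|$. We claim that, with probability tending to one, every such sequence of crowded cells satisfies
\begin{equation}\label{eq:chain}
k\le\ell/a+\log L.
\end{equation}
A violation implies $e^{ak-\ell}L^{-a}\ge1$. The cells are independent, and $\sum_{c'}e^{-|c-c'|}\le C_h$. The probability of a violation is thus at most $C_hL^{d-a}\sum_{k\ge1}(C_hp_0e^a)^k$. This tends to zero if $p_0$ is small.

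Let $\tilde d$ be the pseudometric on the torus obtained by collapsing each ball $B(c,\rho)$, where $c$ is the centre of a crowded cell. Explicitly, $\tilde d(x,y)$ is the infimum of $\sum_{i=0}^k|x_i-y_i|$, where $x_0=x$, $y_k=y$, and $y_{i-1},x_i$ lie in a common ball $B(c_i,\rho)$. The $c_i$ may be taken distinct. The polygon $x,c_1,\dots,c_k,y$ has length $\ell'\ge\max\{\ell,|x-y|\}$, and the sum is at least $\ell'-2\rho k$. By \eqref{eq:chain},
\[
\tilde d(x,y)\ge(1-h)|x-y|-2\rho\log L.
\]

\emph{Step 2: A potential.} Fix $x$, and let $\varphi$ be the convolution of $\tilde d(x,\cdot)$ with a standard mollifier of radius $1/h$. Then
\[
|\nabla\varphi|\le1,\qquad|\nabla^2\varphi|\le Ch,\qquad|\varphi-\tilde d(x,\cdot)|\le1/h.
\]
Also, $\varphi$ is constant on $B(c,3)$ for each crowded centre $c$. If $B(z,1)$ meets a crowded cell, then $\varphi$ is constant on $B(z,1)$. Otherwise
\begin{align*}
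\sum_{z'\sim z}(\varphi(z')-\varphi(z))^2&\le M\lambda\int_{|\xi|\le1+\sqrt dh}\big(|\nabla\varphi(z)\cdot\xi|+Ch\big)^2\dd\xi\\
&\le2\sigma_d\lambda M(1+Ch).
\end{align*}
Since $\theta$ is at most the arithmetic mean, \eqref{eq:Hrgg} gives $\cH(m,\varphi)\le M(1+Ch)|m|$. Hence $\varphi/\sqrt{M(1+Ch)}\in\cS$, and the lemma follows.
\end{proof}

\subsection{Diverging degree}\label{sec:42}

\begin{proposition}\label{prop:rggupper}
Let $L\to\infty$ and $\lambda\to\infty$. Then $X_n$ is $o(L)$-dense and, with probability tending to one, contains more than half of the points. If \eqref{eq:cond} holds, then
\[
D(x,y)\le(1+Ch)|x-y|+o(L)\qquad\text{for all }x,y\in X_n.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: Holes.} Call a cell \emph{deficient} if it contains fewer than $(1-h)\lambda|Q|$ points. This has probability $p\le e^{-\lambda/C_h}$. Group the deficient cells into clusters $K$, two cells being neighbours if they touch. A given cell lies in a cluster of $k$ cells with probability at most $(Cp)^k$. Therefore all clusters have at most $\log L$ cells with probability tending to one, and for every $s\ge1$
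\begin{equation}\label{eq:moments}
L^{-d}\sum_K(\#K)^s\to0\quad\text{in probability}.
\end{equation}

Lift a cluster $K$ to $\R^d$. Its \emph{hull} consists of the cells that cannot be joined to infinity by a path of face-adjacent cells avoiding $K$. It has at most $(\#K)^d$ cells. Let $\partial K$ be the set of cells outside the hull that touch $K$. These cells are not deficient, and $\partial K$ is connected through faces, by \cite[Lemma 2.23]{Kesten} (see also \cite{Timar}).

Let $U$ be the set of cells outside all hulls. The set of cells in or touching a cluster is connected through faces and avoids every other cluster. It follows that hulls are nested or disjoint, and that $\partial K\subset U$ if the hull of $K$ is maximal. Any path of cells can be rerouted along these boundaries, so $U$ is connected. By \eqref{eq:moments}, it fills a fraction $1-o(1)$ of the torus. The points in $U$ thus lie in one component and form more than half of all points. This component is $X_n$, which proves the first assertion.

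\emph{Step 2: Cell averages.} Let $\varphi\in\cS$. For $Q\in U$, let $N_Q$ be the number of points in $Q$, and let $u(Q)$ be the average of $\varphi$ over them. We view $u$ as a piecewise constant function. Given a union $F$ of cells of $U$, test \eqref{eq:Hrgg} with the mass $1/N_Q$ at each point of each $Q\subset F$. Note that
\[
N_QN_{Q'}\,\theta(1/N_Q,1/N_{Q'})=\theta(N_{Q'},N_Q)\ge(1-h)\lambda|Q|.
\]
Jensen's inequality then yields
\begin{equation}\label{eq:energy}
\frac{1-h}{2\sigma_d}\iint_{x,x'\in F,\ |x-x'|\le1-2\sqrt dh}(u(x)-u(x'))^2\dd x\dd x'\le|F|.
\end{equation}
In particular, $|u(Q)-u(Q')|\le C_h$ for touching cells of $U$.

Extend $u$ to the maximal hull of a cluster $K$ by its value on one cell of $\partial K$. The jumps of $u$ across the boundary of that hull are at most $C_h\#K$. By \eqref{eq:moments}, the sum of the $2d$-th powers of all jumps of $u$ is at most $C_hL^d$, with probability tending to one and uniformly in $\varphi$.

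\emph{Step 3: Point values.} We claim that $|\varphi(x)-u(x)|=o(L)$, uniformly in $x\in X_n$ and $\varphi\in\cS$. If $x\in Q\in U$, test \eqref{eq:Hrgg} with mass $1$ at $x$ and mass $1/N_Q$ at the other points of $Q$. This gives
\[
(\varphi(x)-u(Q))^2\le\frac{2\sigma_d\lambda}{\theta(N_Q,1)}\le\frac{C_h\lambda}{\theta(\lambda,1)},
\]
which is $o(L^2)$ by \eqref{eq:cond}.

If $\lambda>(\log n)^2$, then with probability tending to one no cell is deficient, and the claim is proved. Otherwise, let $x\in X_n$ lie in the maximal hull of $K$. Some path from $x$ leaves the hull. Its first exiting edge meets a cell of $\partial K$, and the points of that cell are adjacent to one end of the edge. A shortest path inside a set of diameter $s\ge1$ has at most $Cs^d$ edges, because its even-numbered vertices are more than $1$ apart. Hence $x$ is joined to a point of $\partial K$ by at most $C(\log L)^d$ edges. The additional error is at most $C_h\sqrt\lambda(\log L)^d$. This is $o(L)$, since $L=(n/\lambda)^{1/d}$ and $\lambda\le(\log n)^2$.

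\emph{Step 4: Passing to the limit.} Pass to a subsequence along which the preceding estimates hold almost surely. Take any $\varphi_n\in\cS$, normalised so that the corresponding $u_n$ has mean zero. Set $f_n(x)=u_n(Lx)/L$ on $\T^d$. By Step 2, the multilinear interpolants of $f_n$ are bounded in $W^{1,2d}(\T^d)$. By Morrey's embedding, a further subsequence converges uniformly to some $f\in W^{1,2d}(\T^d)$.

The functions $(x,\xi)\mapsto u_n(Lx+\xi)-u_n(Lx)$ are bounded in $L^{2d}(\T^d\times B(0,1))$, and they converge weakly to $\nabla f(x)\cdot\xi$. Their weak limit in $L^2$ is unchanged if they are set to zero on sets of vanishing measure. For a cube $O\subset\T^d$, apply \eqref{eq:energy} to the cells of $U$ contained in $LO$. Lower semicontinuity gives
\[
(1-h)(1-2\sqrt dh)^{d+2}\int_O|\nabla f|^2\dd x\le|O|.
\]
As $O$ is arbitrary, $f$ is $(1+Ch)$-Lipschitz. By Step 3,
\[
\varphi_n(y)-\varphi_n(x)\le(1+Ch)|x-y|+o(L)
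\]
uniformly on $X_n$. Choosing $\varphi_n$ optimal for a pair that maximises $D(x,y)-(1+Ch)|x-y|$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rgg}(ii)]
Assume \eqref{eq:cond}. Since $\lambda\to\infty$, Lemma~\ref{lem:rgglower} applies with $M=1+h$. Together with Proposition~\ref{prop:rggupper}, and letting $h\to0$, it gives \eqref{eq:goal} with $c=1$.

Conversely, let $x\in X_n$ have degree $k\le C\lambda$. By superadditivity,
\[
\sum_{z\sim x}\theta(m(x),m(z))\le\theta(k,1)|m|\le C\theta(\lambda,1)|m|.
\]
Using a multiple of $\mathbf 1_{\{x\}}$ as potential, we find
\[
D_n(x,y)^2\ge\frac{r_n^2\lambda_n}{C\,\theta(\lambda_n,1)}\qquad\text{for all }y\ne x.
\]
If $C$ is large, Markov's inequality shows that with probability at least $1/2$ at most a quarter of the points have degree above $C\lambda$. The number of vertices $x$ as above then tends to infinity. If \eqref{eq:cond} fails, \eqref{eq:dirac} shows that along a subsequence their Dirac masses stay uniformly separated. This rules out a compact limit.
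\end{proof}

\begin{remark}
Part (ii) also holds for $n$ independent uniform points, the setting of \cite{GT}. With probability tending to one, such a sample lies between Poisson processes of intensities $(1\pm h/2)n$. Define crowded cells with the larger process and deficient cells with the smaller one. The proofs are otherwise unchanged.
\end{remark}

\subsection{Bounded degree}
Now $\lambda>\lambda_c$ is fixed. The definitions of $\cS$ and $D$ extend to infinite, locally finite networks, using finitely supported $m$. The maximum defining $D$ is still attained, by a diagonal argument. We compare the torus with the infinite cluster in $\R^d$, using the fact that $D$ is almost local.

\begin{lemma}[Locality]\label{lem:local}
Consider two symmetric networks, possibly infinite, with static metrics $D$ and $D'$. Suppose that they share a finite vertex set $B$, together with all edges incident to $B$ and their mobilities. Let $\partial B\neq\emptyset$ be the set of neighbours of $B$ outside $B$, let $N=\#(B\cup\partial B)$, and let $D'\le b$ on the shared edges. For $x\in B$ and a vertex $y$ of the first network, put
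\[
t=\min\{D'(x,y),D'(x,\partial B)\}\ \text{ if }y\in B,\qquad t=D'(x,\partial B)\ \text{ if }y\notin B.
\]
Then $t\le e^{b/\tau}D(x,y)+\tau\log N$ for every $\tau>0$.
\end{lemma}

\begin{proof}
For $z\in B\cup\partial B$ choose an admissible potential $\varphi_z$ of the second network with $\varphi_z(x)=0$ and $\varphi_z(z)=D'(x,z)$. Let $g=\tau\log\sum_ze^{\varphi_z/\tau}$. Then $g\ge D'(x,\cdot)$ on $B\cup\partial B$, and $g(x)=\tau\log N$.

Define $u=\min\{g,t\}$ on $B$ and $u=t$ elsewhere. Since $g\ge t$ on $\partial B$, we have $|\nabla_eu|\le|\nabla_eg|$ on the shared edges. On all other edges $\nabla_eu=0$. Lemma~\ref{lem:soft}, applied to the shared edges, gives $\cH(m,u)\le e^{2b/\tau}|m|$ in the first network. Finally, $u(y)-u(x)\ge t-\tau\log N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rgg}(i)]
Let $\cC$, $D'$, and $\kappa$ be as in Proposition~\ref{prop:cluster}. Fix a point $a$ of the torus, and couple the Poisson processes on the torus and on $\R^d$ so that they agree in $B(a,L/3)$. By Proposition~\ref{prop:cluster}(ii), with probability tending to one, Lemma~\ref{lem:local} applies to
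\[
B=X_n\cap B(a,L/4)=\cC\cap B(a,L/4).
\]
It does so for both orders of the two networks, with $b=\sqrt{2\sigma_d\lambda}$ and $\log N=O(\log L)$. Choose $\tau=\sqrt L$ and use Proposition~\ref{prop:cluster}(i). For $x\in X_n\cap B(a,L/20)$ and $y\in X_n$ we obtain
\begin{align}
D(x,y)&\ge\kappa\min\{|x-y|,L/5\}-o(L),\label{eq:loc1}\\
\min\{D(x,y),D(x,\partial B)\}&\le\kappa|x-y|+o(L)\qquad\text{if }|x-y|\le L/10.\label{eq:loc2}
\end{align}

Lemma~\ref{lem:rgglower}, with $h$ small and then $M$ large, gives $D(x,y)\ge c_0|x-y|-o(L)$ for some $c_0>0$. Taking $|x-y|$ close to $L/10$ in \eqref{eq:loc2} shows that $\kappa>0$. By \eqref{eq:loc1}, $D(x,\partial B)\ge\kappa L/5-o(L)$, so the minimum in \eqref{eq:loc2} is attained by $D(x,y)$.

Finitely many choices of $a$ cover the torus, and $X_n$ is $o(L)$-dense. With the triangle inequality we arrive at
\[
\kappa\min\{|x-y|,L/5\}-o(L)\le D(x,y)\le\kappa|x-y|+o(L)\qquad\text{for all }x,y\in X_n.
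\]
Along any subsequence on which this holds almost surely, the Arzel\`a--Ascoli argument gives a further subsequence on which $D_n$ converges uniformly to a metric $d_\infty$ on $\T^d$. This metric satisfies
\[
\kappa\min\{|x-y|,1/5\}\le d_\infty(x,y)\le\kappa|x-y|.
\]
Since $\eps_n\to0$, it is geodesic by Theorem~\ref{thm:GH}(i). It agrees with $\kappa|x-y|$ at short distances, so it agrees with it everywhere. This proves \eqref{eq:goal} with $c=c_\theta(\lambda):=\kappa$.

Finally, let $\lambda^{(k)}\to\infty$. Choose $n_k$ so large that the corresponding radius satisfies $r^2\lambda^{(k)}\le1/k$, and that the left side of \eqref{eq:goal}, with $c=c_\theta(\lambda^{(k)})$, is at most $L/k$ with probability at least $1/2$. Along this sequence \eqref{eq:cond} holds, so \eqref{eq:goal} also holds with $c=1$. Hence $c_\theta(\lambda^{(k)})\to1$.
\end{proof}

\appendix
\section{The static metric on the infinite cluster}

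Consider the Poisson process of intensity $\lambda>\lambda_c$ on $\R^d$, with connection radius $1$. Let $\cC$ be its unique infinite component, and let $D'$ be the static metric of $\cC$ for the functional \eqref{eq:Hrgg}. In this appendix, constants may depend on $\lambda$.

Call a cube of side $s$ \emph{good} if the graph induced on it has a component that comes within distance $1$ of every face, while all other components have diameter at most $s/10$. We call the former the \emph{crossing} component. By \cite[Proposition 10.13]{Penrose}, see also \cite{PP},
\begin{equation}\label{eq:PP}
\mathbb P(\text{a cube of side $s$ is not good})\le Ce^{-s/C}.
\end{equation}

\begin{proposition}\label{prop:cluster}
The following hold as $L\to\infty$.
\begin{enumerate}
\item[(i)] There is a constant $\kappa\in[0,\infty)$ such that
\[
\max_{x,y\in\cC\cap[-L,L]^d}\big|D'(x,y)-\kappa|x-y|\big|=o(L).
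\]
\item[(ii)] The largest component $X_n$ on the torus of side $L$ is $o(L)$-dense. If the two processes agree in $B(a,L/3)$, then with probability tending to one $X_n$ and $\cC$ agree in $B(a,L/4+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $w\in\R^d$ let $w^*$ be the nearest point of $\cC$. For $z\in\Z^d$ set
\[
Y_z=\sup_{w,w'\in z+[-1,1]^d}\big(D'(w^*,w'^*)+|w-w^*|\big).
\]
Let $s_0\ge16$ be the least power of $2$ such that the centred cubes of sides $2^ks_0$, $k\ge0$, are all good. By \eqref{eq:PP}, $s_0$ has exponential tails. The crossing components of these cubes are nested, so they belong to $\cC$. Hence $|w^*|\le Cs_0$ for $w\in[-1,1]^d$.

For a suitable $k=k(d)$, all these points $w^*$ lie in the central half of the cube of side $2^ks_0$. They are connected to infinity, so they belong to its crossing component. Any two are thus joined by at most $Cs_0^d$ edges. By \eqref{eq:edge}, $Y_0\le Cs_0^d$, and $Y_0$ has moments of all orders.

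For a unit vector $v$, the family $D'((kv)^*,(lv)^*)$, with integers $k<l$, is stationary, ergodic, subadditive, and integrable. By Kingman's theorem \cite{Kingman}, $D'(0^*,(lv)^*)/l$ converges almost surely to a constant $\kappa$. Rotation invariance shows that $\kappa$ does not depend on $v$. By stationarity and the moment bound, for fixed $w,w'\in\R^d$,
\begin{equation}\label{eq:pointwise}
D'((Lw)^*,(Lw')^*)/L\to\kappa|w-w'|\quad\text{in probability}.
\end{equation}

For any admissible potential $\varphi$, the function $z\mapsto\varphi(z^*)$ on $\Z^d$ has increments at most $Y_z$. Apply Morrey's inequality to its multilinear interpolant, and take the supremum over $\varphi$. For lattice points $z,z'\in[-2L,2L]^d$ this gives
\[
D'(z^*,z'^*)\le C\sqrt{L|z-z'|}\,\Big(L^{-d}\sum_{|y|\le CL}Y_y^{2d}\Big)^{1/(2d)}.
\]
The last factor is bounded in probability, and $\max_{|y|\le CL}Y_y=o(L)$. This equicontinuity makes \eqref{eq:pointwise} uniform, which proves (i).

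(ii) Let $s=(\log L)^2$. Consider the cubes of side $s$ centred on a grid in the torus with spacing between $s/20$ and $s/10$. By \eqref{eq:PP}, all of them are good with probability tending to one. The crossing components of neighbouring cubes meet, since one of them contains a path of diameter larger than $s/10$ inside the other cube. They therefore lie in a single component $X^*$, which meets every cube.

A vertex $x$ belongs to $X^*$ if and only if its component leaves $B(x,ds)$. Indeed, such a component joins the crossing component of the cube centred nearest to $x$. With probability tending to one, all other components thus have at most $Cs^d$ vertices, whereas $X^*$ has at least $L^d/(Cs^d)$. Hence $X^*=X_n$, and it is $o(L)$-dense.

The same argument applies to the cubes in $\R^d$ that meet $B(a,L/3)$. Their crossing components lie in one component. With probability tending to one this is $\cC$, because $\cC$ meets $B(a,L/4)$. Membership of $X_n$ and of $\cC$ is thus decided by the same local criterion in $B(a,L/4+1)$.
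\end{proof}

\end{document}
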